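\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint,enumitem,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{Generic regularity of the free boundary in a non-local obstacle problem modeling cell polarization}
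\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a mass conserving parabolic obstacle problem on a closed surface that models cell polarization. Its right-hand side changes sign and depends on the support of the solution through a Lagrange multiplier. For a generic signal, every initial profile and almost every total mass, we prove that the multiplier and the free boundary are $C^\infty$ outside a bounded closed set of times of Hausdorff dimension at most $1/2$. We assume no symmetry, no monotonicity in time and no regularity of the initial support. For arbitrary data we characterize the times of smoothness up to a set of dimension at most $1/2$. The method also gives generic regularity for non-monotone solutions of the classical parabolic obstacle problem in two space dimensions.

\medskip
{\bf Keywords.} non-local free boundary problem, obstacle problem, generic regularity, singular times
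\end{abstract}

\tableofcontents

\section{Introduction}

Obstacle problems describe diffusing quantities that are subject to a one-sided constraint. A central question is whether the interface at which the constraint becomes active is smooth. We address this question for a problem in which the motion of the interface is coupled to a conservation law.

\medskip
In the classical parabolic obstacle problem a function $f$ is given and one looks for $u$ with
\begin{equation}\label{eq:classical}
u\ge0,\qquad \partial_tu-\Delta u\ge f,\qquad \partial_tu-\Delta u=f\quad\text{in }\{u>0\}.
\end{equation}
If $f$ is smooth and negative, the free boundary $\partial\{u>0\}$ splits into regular and singular points \cite{Caf77,CPS04,LM15}. Singular points do occur, so one asks how often. For the elliptic problem Schaeffer conjectured that they are generically absent. This was proved by Monneau in the plane \cite{Mon03}, by Figalli, Ros-Oton and Serra up to dimension four \cite{FRS20}, and by Kim in dimension five \cite{Kim26}. The parabolic results of this type concern solutions that are monotone in time: see \cite{FRS24,MR26} for increasing and \cite{EKM25} for decreasing solutions. Without monotonicity a singular point can persist for all times, and we are not aware of a generic regularity theorem for \eqref{eq:classical}.

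\bigskip
The problem studied here was derived in \cite{NRV20,LNRV21} from a bulk-surface reaction-diffusion model for cell polarization. A closed surface $\Gamma\subset\R^3$ represents the cell membrane and $g:\Gamma\to(0,1)$ an external signal. The density $u$ of an active protein satisfies
\begin{align}
&u\ge0,\qquad \partial_tu-\Delta_\Gamma u\ge-1+\frac g{\lambda(t)},\label{eq:ob1}\\
&\partial_tu-\Delta_\Gamma u=-1+\frac g{\lambda(t)}\quad\text{in }\{u>0\},\label{eq:ob2}\\
&\lambda(t)=\fint_{\{u(\cdot,t)>0\}}g\,dS.\label{eq:ob3}
\end{align}
The multiplier $\lambda$ keeps the mass $\int_\Gamma u\,dS$ constant.

The classical theory does not apply to \eqref{eq:ob1}-\eqref{eq:ob3}. The right-hand side changes sign, and nothing obvious keeps the free boundary away from its zero set. Its regularity in time is that of the unknown support. Finally, mass conservation excludes monotonicity in time for all solutions but the stationary ones.

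Logioti, Niethammer, R\"oger and Vel\'azquez proved well-posedness and convergence to a steady state \cite{LNRV21}. In \cite{LNRV23} they showed that $\lambda$ and the support are continuous at $t=0$ if
\begin{equation}\label{eq:nondeg}
g<\lambda(0)\ \text{ in }\{u_0=0\}\qquad\text{and}\qquad \calH^2(\partial\{u_0>0\})=0,
\end{equation}
and they described the initial jump when the first condition fails. They pointed out that it is not clear whether such conditions hold at later times. In \cite{LNRV24} they obtained continuity for positive times on the sphere, for axisymmetric data that are monotone in the axial variable. The regime of small mass is studied in \cite{FNV26,NRV26}.

\medskip
We prove that typical solutions satisfy \eqref{eq:nondeg}, and are in fact smooth, at all but very few times.

\begin{definition}\label{def:classical}
A time $t_0>0$ is called \emph{classical} for a solution $u$ if it lies in an open interval $I$ with the following properties.
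\begin{enumerate}
\item $\lambda\in C^\infty(I)$, and $g<\lambda(t)$ in $\{u(\cdot,t)=0\}$ for all $t\in I$.
\item Near each point of $\partial\{u>0\}$ in $\Gamma\times I$ there are coordinates on $\Gamma$ in which $\{u>0\}=\{x_1>\varphi(x_2,t)\}$ with $\varphi\in C^\infty$. Moreover, for $t\in I$ the function $u$ is $C^\infty$ in $\{u>0\}$ up to the boundary.
\end{enumerate}
The remaining times form a closed subset $\calS(u)$ of $(0,\infty)$.
\end{definition}

Near a classical time the polarized region is thus bounded by finitely many disjoint smooth closed curves that move smoothly. On the signal we impose the condition
\begin{equation}\label{eq:G}
g\text{ has finitely many critical points, and }\bar g:=\fint_\Gamma g\,dS\text{ is not a critical value.}
\end{equation}
It holds for an open and dense set of smooth signals. Our main result is the following.

\begin{theorem}\label{thm:generic}
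Let $\Gamma$ and $g$ be as in Assumption \ref{ass:main} and suppose \eqref{eq:G}. Let $J\subset(0,\infty)$ be an interval and let $u_0^s\in L^2(\Gamma)$, $s\in J$, satisfy
\begin{equation}\label{eq:family}
0\le u_0^s\le u_0^{s'}\quad\text{for }s<s',\qquad \int_\Gamma u_0^s\,dS=s.
\end{equation}
Let $u^s$ be the solution of \eqref{eq:ob1}-\eqref{eq:ob3} with initial data $u_0^s$. Then for almost every $s\in J$
\[
\dim_\calH\calS(u^s)\le\tfrac12\qquad\text{and}\qquad \calS(u^s)\text{ is bounded.}
\]
Moreover, for almost every $s$ all times are classical for the steady state of mass $s$.
\end{theorem}

One may take $u_0^s=su_0$ with any $u_0\ge0$ of unit mass. The theorem then applies to every initial profile, however irregular its support, for almost every mass.

Our second result needs no genericity. It identifies the only two ways in which smoothness can fail on a set of times of dimension larger than $1/2$.

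\begin{theorem}\label{thm:every}
Under Assumption \ref{ass:main}, for every solution $u$ there is a set $\calN(u)\subset(0,\infty)$ with $\dim_\calH\calN(u)\le\frac12$ such that the following holds. A time $t\notin\calN(u)$ is classical if and only if the set $\{u(\cdot,t)=0\}$ contains
\begin{enumerate}
\item no point at which $g=\lambda(t)$ and $\nabla g=0$, and
\item no point at which it has Lebesgue density zero.
\end{enumerate}
\end{theorem}

Here $\lambda$ is taken right-continuous, which is possible by Proposition \ref{prop:BV}.

\medskip
Neither the exceptional masses nor the exceptional times can be removed from Theorem \ref{thm:generic}. To see this, let $\psi$ solve $-\Delta_\Gamma\psi=g/\bar g-1$ with $\min\psi=0$. Almost everywhere in $\{\psi=0\}$ we have $g=\bar g$, so by \eqref{eq:G} this nonempty set has measure zero. Hence $\psi$ is a steady state without any classical time.

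Next, let $u_0$ be continuous and positive, with smaller mass than $\psi$. As long as the solution is positive it equals $\psi+e^{t\Delta_\Gamma}(u_0-\psi)$, and this function eventually takes negative values. The first time at which $u$ has a zero is not classical.

We do not know whether the bound $1/2$ is optimal. In particular, we do not prove that $\calS(u^s)$ is generically finite.

\medskip
Let us describe the proof and its sources. An argument of Doeblin type shows that $\lambda$ has bounded variation. Outside a set of times of dimension at most $1/2$ the right-hand side is therefore differentiable with respect to the parabolic distance. At such times a Hopf type lemma separates the free boundary from the regular part of $\{g=\lambda\}$, and a blow-up analysis becomes possible. If all free boundary points are regular, their flatness makes $\lambda$ H\"older continuous, and a bootstrap between $\lambda$ and the interface gives smoothness. Singular points whose blow-up depends on time are rare for every solution. The other singular points are removed by varying the mass. The same is true for the critical values of $g$, because we show that $\lambda$ is quantitatively strictly monotone in the mass.

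The monotonicity formulas are those of Weiss and Monneau \cite{Wei99,Mon03,LM15}, together with the truncated frequency of \cite{FRS20,FRS24}. The strategy of combining expansions with a cleaning lemma and a covering argument is taken from \cite{FRS20}. The expansion in Proposition \ref{prop:cubic} was known for increasing solutions \cite{FRS24,MR26}. To dispense with monotonicity we use a parabolic version of the frequency gap argument of Franceschini and Savin \cite{FS24}. The covering in Section \ref{sec:extinction} is in the spirit of Yomdin \cite{Yom83}; for decreasing solutions finer results on such points are in \cite{EKM25}. The persistence of flatness for rough right-hand sides goes back to Blank \cite{Bla01}.

\bigskip
The paper is organized as follows. Section \ref{sec:prelim} recalls known facts and establishes the regularity in time. In Section \ref{sec:zeros} we classify the zeros of a solution, and in Section \ref{sec:smooth} we prove smoothness in the absence of singular points. Theorem \ref{thm:every} is proved in Section \ref{sec:extinction} and Theorem \ref{thm:generic} in Section \ref{sec:generic}. Section \ref{sec:classical} contains the corresponding result for \eqref{eq:classical}.

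\section{Previous results and preliminaries}\label{sec:prelim}

\subsection{Assumptions and notations}

\begin{assumption}\label{ass:main}
$\Gamma\subset\R^3$ is a smooth, compact, connected surface without boundary, and $g\in C^\infty(\Gamma)$ satisfies $0<g<1$. Initial data are nonnegative, belong to $L^2(\Gamma)$ and have positive mass.
\end{assumption}

We write $|\cdot|$ for the area and $\Chi_A$ for the characteristic function of $A$. For a solution $u$ we set
\[
\mu=\frac1\lambda,\qquad f=\mu g-1,\qquad \Omega=\{u>0\}\subset\Gamma\times(0,\infty),\qquad L=\partial_t-\Delta_\Gamma .
\]
The time slices of $\Omega$ are $\Omega(t)$, and $Z(t)=\Gamma\setminus\Omega(t)$. A \emph{zero} is a point $z=(x_z,t_z)$ with $t_z>0$ and $u(z)=0$.

We fix a finite atlas of isothermal charts. In such a chart the metric is $a(x)|dx|^2$ and $aL=a\partial_t-\Delta$, where $\Delta$ is the Euclidean Laplacian. \emph{Coordinates centered at $z$} are obtained by a time translation and a spatial similarity such that $z=0$ and $a(0)=1$. In coordinates we use
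\begin{gather*}
\rho(x,t)=(|x|^2+|t|)^{1/2},\\
Q_r(z)=B_r(x_z)\times(t_z-r^2,t_z+r^2),\qquad Q^-_r(z)=Q_r(z)\cap\{t\le t_z\},
\end{gather*}
and we omit $z$ if $z=0$. Constants may depend on $\Gamma$, $g$, the solution at hand and a positive lower bound for the times considered, unless stated otherwise. The Harnack, Schauder and $W^{2,1}_p$ estimates for linear parabolic equations are used freely, see \cite{Lie96}.

\subsection{Previous results}

The following facts are proved in \cite{LNRV21}; see also \cite[Section 2]{LNRV23}. For all admissible data there is a unique global solution. It is continuous in time with values in $L^2(\Gamma)$, and for $t>0$ it is locally in $W^{2,1}_p$ for all $p<\infty$. It conserves mass and satisfies
\begin{equation}\label{eq:chi}
Lu=f\Chi_\Omega,\qquad f\le0\quad\text{a.e. in }\{u=0\}.
\end{equation}
For any two solutions
\begin{equation}\label{eq:contr}
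t\mapsto\int_\Gamma(u_1-u_2)_+(\cdot,t)\,dS\quad\text{is nonincreasing.}
\end{equation}
In particular, ordered data give ordered solutions. As $t\to\infty$, every solution converges to the unique steady state with the same mass.

Since $Lu$ is bounded and the mass is fixed, $u$ is bounded and uniformly continuous on $\Gamma\times[\tau,\infty)$ for each $\tau>0$. The convergence to the steady state is therefore uniform.

\subsection{Regularity in time}

We start with two estimates for ordered solutions.

\begin{lemma}\label{lem:ordered}
Let $u\le\tilde u$ be solutions on $[t_1,t_2]$. Set $w=\tilde u-u$, $d=\tilde\mu-\mu$ and $M=\int_\Gamma w\,dS$. Then for almost every $t$
\begin{equation}\label{eq:balance}
d(t)\int_{\tilde\Omega(t)}g\,dS=\int_{\tilde\Omega(t)\setminus\Omega(t)}|f|\,dS .
\end{equation}
In particular $d\ge0$, and $Lw=dg\ge0$ in $\Omega$. If $u>0$ in $\overline B\times[t_1,t_2]$ for a small geodesic ball $B$, then
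\begin{equation}\label{eq:doeblin}
\int_{t_1}^{t_2}d\,dt\le CM,\qquad w(\cdot,t_2)\ge cM\quad\text{in }\tfrac12B,
\end{equation}
where $c,C>0$ depend only on $\Gamma$, $g$, $t_2-t_1$ and the radius of $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:ob3} the integrals $\int_{\Omega(t)}f$ and $\int_{\tilde\Omega(t)}\tilde f$ vanish. Together with \eqref{eq:chi} this gives \eqref{eq:balance} and
\[
Lw=dg\Chi_{\tilde\Omega}-|f|\Chi_{\tilde\Omega\setminus\Omega}.
\]
Let $\phi>0$ be the first Dirichlet eigenfunction of $B'=\frac12B$, with eigenvalue $\Lambda$. As $w\ge0$, we have $\frac d{dt}\int_{B'}w\phi\ge-\Lambda\int_{B'}w\phi+d\int_{B'}g\phi$. Hence
\begin{equation}\label{eq:d1}
\int_{B'}w(\cdot,t)\,dS\ge c\int_{t_1}^td\,dt'\qquad\text{for }t\in[t_1,t_2].
\end{equation}
For $t=t_2$ this is the first estimate in \eqref{eq:doeblin}.

Let $t_*=(t_1+t_2)/2$. The heat kernel of $\Gamma$ at time $t_*-t_1$ is bounded from below. By \eqref{eq:balance} the negative part of $Lw$ has spatial integral at most $|\Gamma|d$. Duhamel's formula therefore yields
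\[
\int_{B'}w(\cdot,t_*)\,dS\ge cM-C\int_{t_1}^{t_*}d\,dt'.
\]
Combining this with \eqref{eq:d1} we obtain $\int_{B'}w(\cdot,t_*)\ge cM$. The second estimate follows, since $Lw\ge0$ in $B\times(t_*,t_2)$ and the Dirichlet heat kernel of $B$ at time $t_2-t_*$ is bounded from below on $B'\times B'$.
\end{proof}

\begin{proposition}\label{prop:BV}
For every solution and every $\tau>0$, the function $\mu$ has finite total variation on $(\tau,\infty)$ and $\partial_tu\in L^\infty(\Gamma\times(\tau,\infty))$.
\end{proposition}

\begin{proof}
Decreasing $\tau$, we may assume that $t\mapsto u(\cdot,t)\in L^2(\Gamma)$ is differentiable at $\tau$. By uniform continuity and mass conservation there is $\ell>0$ with the following property: for each $t\ge\tau$ there is a ball $B$ of radius $\ell$ such that $u>0$ in $\overline B\times[t,t+2\ell]$.

For $0<h<\ell$ let $u_h=u(\cdot,\cdot+h)$, $\mu_h=\mu(\cdot+h)$ and $D(t)=\|(u_h-u)(\cdot,t)\|_{L^1}$. Then $D(\tau)\le Ch$. Fix $t\ge\tau$ and let $\tilde u$ be the solution that equals $\max\{u,u_h\}$ at time $t$. The functions $\tilde u-u$ and $\tilde u-u_h$ are nonnegative, and each has mass $D(t)/2$. We apply Lemma \ref{lem:ordered} to both. At time $t+\ell$ both are at least $cD(t)$ in $\frac12B$, and their difference is $u_h-u$. We conclude that
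\[
\int_t^{t+\ell}|\mu_h-\mu|\le CD(t),\qquad D(t+\ell)\le(1-c)D(t).
\]
Summation gives $\int_\tau^\infty|\mu_h-\mu|\le Ch$, which is the first claim.

By \eqref{eq:ob1}, \eqref{eq:ob2} and Kato's inequality, $L|u_h-u|\le|\mu_h-\mu|$. For $t\ge2\tau$ it follows that $|u_h-u|\le CD(\tau)+Ch\le Ch$. As $\tau$ can be taken arbitrarily small, this proves the second claim.
\end{proof}

From now on $\mu$ and $\lambda$ are right-continuous. For ordered solutions the inequality $\tilde\mu\ge\mu$ then holds at every time.

By Proposition \ref{prop:BV} the function $\Delta_\Gamma u(\cdot,t)$ is bounded for every $t>0$. The elliptic Harnack inequality and the bound on $\partial_tu$ give
\begin{equation}\label{eq:quad}
u\le C\rho^2\quad\text{in coordinates centered at a zero.}
\end{equation}

\begin{definition}
A time $t_0>0$ is \emph{tame} if $\mu(t)-\mu(t_0)=o(|t-t_0|^{1/2})$ as $t\to t_0$.
\end{definition}

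If $t_0$ is not tame, then $\limsup_{r\to0}r^{-1/2}|\mu'|([t_0-r,t_0+r])>0$. Since $|\mu'|$ is a locally finite measure, Vitali's covering lemma shows that these times form a set of $\sigma$-finite $\calH^{1/2}$ measure. Its dimension is thus at most $1/2$.

\section{Classification of the zeros at tame times}\label{sec:zeros}

\subsection{Degenerate zeros}

In centered coordinates we define
\[
D_{\delta,R}=\{(x,t):\ x_1\ge\delta\rho,\ t\le0,\ 0<\rho\le R\}.
\]
We always take $R$ so small that $\frac12\le a\le2$.

\begin{lemma}\label{lem:barrier}
Let $0<\eps<1$ and $\delta=\eps/12$. Suppose that $w\ge0$ is continuous in $\overline{D_{\delta,R}}$, that $Lw\ge0$ in its interior, and that $w\ge1$ on $D_{\delta,R}\cap\{\rho=R\}$. Then
\[
w\ge\big((x_1-\delta\rho)/R\big)^{1+\eps}\quad\text{in }D_{\delta,R}.
\]
\end{lemma}

\begin{proof}
The function $\phi=x_1-\delta\rho$ satisfies $0\le\phi\le\rho$, $|\nabla\phi|\ge1-\delta$ and $|aL\phi|\le3\delta/\rho$. Therefore
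\[
aL\phi^{1+\eps}=(1+\eps)\phi^{\eps-1}\big(\phi\,aL\phi-\eps|\nabla\phi|^2\big)\le0,
\]
and the maximum principle applies.
\end{proof}

\begin{lemma}\label{lem:hopf}
Let $z$ be a zero at a tame time. Then either $f(z)<0$, or $f(z)=0$ and $\nabla g(x_z)=0$.
\end{lemma}

\begin{proof}
Since $Lu\ge f$, the function $u$ is positive at every point near which $f$ has a positive lower bound. This excludes $f(z)>0$.

Suppose that $f(z)=0$ and $\nabla g(x_z)\ne0$. As $t_z$ is tame, we have $f=cx_1+o(\rho)$ with $c>0$ in suitable centered coordinates. Take $\eps=1/2$ in Lemma \ref{lem:barrier}. For small $R$ we have $Lu\ge f>0$ and $u>0$ in $D_{\delta,R}$. The lemma gives $u(x_1,0,0)\ge c'x_1^{3/2}$ for small $x_1>0$, which contradicts \eqref{eq:quad}.
\end{proof}

\subsection{Blow-ups at nondegenerate zeros}

We call a zero $z$ \emph{nondegenerate} if $\kappa=\kappa_z:=-f(z)>0$. In coordinates centered at $z$ the function $U=u/\kappa$ solves
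\begin{equation}\label{eq:model}
\Delta U-\partial_tU=F\Chi_{\{U>0\}},\qquad U\ge0,
\end{equation}
with $F=\kappa^{-1}((a-1)\partial_tu-af)$. By Proposition \ref{prop:BV},
\begin{equation}\label{eq:omega}
\sup_{Q_r}|F-1|\le\omega_z(r):=\frac C{\kappa_z}\Big(r+\sup_{|t-t_z|<r^2}|\mu(t)-\mu(t_z)|\Big).
\end{equation}
If $t_z$ is tame, then $\omega_z(r)\le Cr$.

We recall the nondegeneracy property of \eqref{eq:model}, which follows by comparison with a quadratic polynomial: if $F\ge\frac12$ in $Q_r(z')$ and $z'\in\overline{\{U>0\}}$, then
\begin{equation}\label{eq:nd}
\sup_{Q_r^-(z')}U\ge cr^2 .
\end{equation}

Set $u_{z,r}(x,t)=r^{-2}U(rx,r^2t)$. By \eqref{eq:quad} these functions are locally bounded in $W^{2,1}_p$. Their limits along sequences $r\to0$ are the \emph{blow-ups}. At a tame time they solve \eqref{eq:model} in $\R^2\times\R$ with $F=1$, and they are bounded by $C\rho^2$. The modulus of the difference of two such solutions is subcaloric. Hence they are determined by their restriction to $\{t\le0\}$.

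We use the classification in \cite[Lemma 6.3]{CPS04}. A solution of \eqref{eq:model} with $F=1$ in $\{t<0\}$ that has quadratic growth and is parabolically homogeneous of degree two is either zero, or a half-space solution $\frac12(x\cdot e)_+^2$ with $|e|=1$, or an element of
\[
\calP=\big\{\tfrac12x\cdot Ax-mt:\ A=A^T\ge0,\ m\ge0,\ \tr A+m=1\big\}.
\]

\begin{proposition}\label{prop:class}
A nondegenerate zero $z$ at a tame time is of one of the following types.
\begin{enumerate}
\item \emph{Interior:} $u$ vanishes in a neighborhood of $z$.
\item \emph{Regular:} some blow-up is a half-space solution in $\R^2\times\R$.
\item \emph{Singular:} $U=p+o(\rho^2)$ in $\{t\le0\}$ for some $p=\frac12x\cdot Ax-mt\in\calP$. If $m=0$, the expansion also holds for $t>0$.
\end{enumerate}
\end{proposition}

This is essentially contained in \cite{LM15}. We include the short proof because its identities are needed afterwards.

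\begin{proof}
Let $p\in\calP$. Let $\zeta=\zeta(x)\ge0$ be a cut-off function in the chart with $\zeta=1$ in $B_{r_0}$, and put $v=\zeta(U-p)$. For small $|t|$ we have
\begin{equation}\label{eq:v}
\partial_tv-\Delta v=\nu+E,\qquad \nu=\Chi_{\{U=0,\,|x|<r_0\}},\qquad |E|\le C\rho .
\end{equation}
For $t<0$ we pass to the variables $\sigma=-\log(-t)$ and $y=x/\sqrt{-t}$, and we set $V=v/(-t)$. We keep the letters $\nu$ and $E$, and write $p(y)$ for $p(y,-1)$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the space $L^2_G$ with weight $G=e^{-|y|^2/4}$. The operator $\calA=-\Delta+\frac12y\cdot\nabla-1$ is self-adjoint in this space. Its eigenvalues are $\frac j2-1$, $j\in\N_0$, with polynomial eigenfunctions of degree $j$, and its form domain $H^1_G$ is compactly embedded in $L^2_G$. Denoting $\partial_\sigma$ by a prime, we obtain
\begin{equation}\label{eq:V}
V'=-\calA V+\nu+E,\qquad \|E\|\le Ce^{-\sigma/2}.
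\end{equation}
Almost everywhere in $\{\nu=1\}$ we have $V=-p$ and $V'=0$. We define
\[
H=\|V\|^2,\qquad W=\langle\calA V,V\rangle\ge-H,\qquad \Pi=\langle\nu,p\rangle\ge0 .
\]
The $W^{2,1}_2$ regularity of $v$ justifies the identities
\begin{equation}\label{eq:HW}
W'=-2\|V'\|^2+2\langle E,V'\rangle,\qquad H'=-2W-2\Pi+2\langle E,V\rangle .
\end{equation}

By \eqref{eq:quad} the function $H$ is bounded, and $W'\le-\|V'\|^2+Ce^{-\sigma}$. Therefore $\int^\infty\|V'\|^2d\sigma<\infty$, and all blow-ups are homogeneous in $\{t<0\}$. If one of them vanishes, \eqref{eq:nd} shows that $z$ is interior. If one of them is a half-space solution, $z$ is regular.

Otherwise we choose for $p$ one of the blow-ups. Then $H\to0$ along a sequence. As $W+Ce^{-\sigma}$ is nonincreasing and $W\ge-H$, we infer that $W\ge-Ce^{-\sigma}$. The second identity in \eqref{eq:HW} now gives $H'+2\Pi\le Ce^{-\sigma/2}$. Consequently
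\begin{equation}\label{eq:monneau}
W\ge-Ce^{-\sigma},\qquad H\to0,\qquad \int_\sigma^\infty\Pi\le\tfrac12H(\sigma)+Ce^{-\sigma/2}.
\end{equation}
Thus every blow-up equals $p$ for $t\le0$. If $m=0$, then $p$ is a solution for all times, and every blow-up equals $p$ everywhere.
\end{proof}

\subsection{An expansion of almost third order}

\begin{proposition}\label{prop:cubic}
Let $z$ be a singular zero at a tame time, with $m=0$ and $A$ of rank one. Then for every $k<3$ we have $|U-p|\le C\rho^k$ in a neighborhood of $z$.
\end{proposition}

\begin{proof}
After a rotation $p=\frac12x_1^2$. We keep the notation of the previous proof and fix $\beta\in(0,\frac12)$.

\medskip
{\bf Step 1:} We derive a frequency formula. In $L^2_G\times\R$ consider $\tilde V=(V,e^{-\beta\sigma})$. It solves \eqref{eq:V} with $\calA$ replaced by $\calA\oplus\beta$, where $\nu$ and $E$ have second component zero. Put
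\[
\tilde H=H+e^{-2\beta\sigma},\qquad \tilde W=W+\beta e^{-2\beta\sigma},\qquad \phi=\tilde W/\tilde H,\qquad Y=\tilde V'+\phi\tilde V.
\]
The identities \eqref{eq:HW} hold for the quantities with a tilde. By \eqref{eq:monneau} we have $\phi\ge0$ for large $\sigma$. Using $\langle Y-E,\tilde V\rangle=-\Pi$ we compute
\[
\phi'\tilde H=\tilde W'-\phi\tilde H'=-2\langle Y-E,\tilde V'\rangle=-2\langle Y-E,Y\rangle-2\phi\Pi\le-\|Y\|^2+\|E\|^2 .
\]
The quotient $\|E\|^2/\tilde H\le Ce^{-(1-2\beta)\sigma}$ is integrable. Hence $\phi$ has a limit $\phi_\infty\ge0$, and $\|Y\|^2/\tilde H$ is integrable.

\medskip
{\bf Step 2:} We claim that $\phi_\infty\ge\beta$. Suppose not, and choose $\sigma_n\to\infty$ along which $\|Y\|^2/\tilde H\to0$. We have
\[
Y=\big((\phi-\calA)V+\nu+E,\ (\phi-\beta)e^{-\beta\sigma}\big).
\]
The second component shows that $q_n=V(\sigma_n)/\tilde H(\sigma_n)^{1/2}$ satisfies $\|q_n\|\to1$. Since $\phi$ is bounded, $q_n$ is bounded in $H^1_G$. A subsequence converges weakly in $H^1_G$ and strongly in $L^2_G$ to some $q$ with $\|q\|=1$. The first component of $Y$ gives
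\[
(\calA-\phi_\infty)q=\nu_\infty,
\]
where $\nu_\infty$ is a nonnegative measure, the limit of $\nu/\tilde H^{1/2}$. It is supported on the line $\{y_1=0\}$, because $U=p+o(\rho^2)$. On this line $V\ge0$, so the trace of $q$ is nonnegative.

Let $j=2+2\phi_\infty\in[2,3)$ and let $\mathsf h_j$ be the Hermite function of degree $j$, see \cite[Chapter 10]{Leb72}. It solves $\mathsf h''-2\xi\mathsf h'+2j\mathsf h=0$, and together with its derivative it grows polynomially as $\xi\to+\infty$. In terms of Euler's Gamma function $\mathsf\Gamma$,
\[
\mathsf h_j(0)=\frac{2^j\sqrt\pi}{\mathsf\Gamma(\frac{1-j}2)}<0,\qquad \mathsf h_j'(0)=-\frac{2^{j+1}\sqrt\pi}{\mathsf\Gamma(-\frac j2)}\le0 .
\]
The function $\psi(y_1)=-\mathsf h_j(|y_1|/2)$ belongs to $H^1_G$ and solves $(\calA-\phi_\infty)\psi=0$ for $y_1\ne0$. Moreover $\psi(0)>0$ and $\psi'(0^+)\ge0$. We test the equation for $q$ with $\psi$, using cut-offs at infinity, and integrate by parts on both sides of the line. This gives
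\[
\psi(0)\int G\,d\nu_\infty=-2\psi'(0^+)\int_{\{y_1=0\}}qG\,dy_2\le0 .
\]
Thus $\nu_\infty=0$ and $q$ is an eigenfunction of $\calA$. Since $0\le\phi_\infty<\frac12$, it follows that $\phi_\infty=0$ and $q=\frac12y\cdot By+b$ with $\tr B+b=0$. The sign of the trace of $q$ on the line gives $b\ge0$ and $B_{22}\ge0$.

For any $\hat p\in\calP$ we have $\calA(\hat p-p)=0$ and $\langle\nu,\hat p\rangle\ge0$. Hence $\langle V,\hat p-p\rangle'\ge-\Pi-Ce^{-\sigma/2}$. We integrate over $(\sigma,\infty)$ and use \eqref{eq:monneau}:
\[
\langle V,\hat p-p\rangle\le\tfrac12H+Ce^{-\sigma/2}=o(\tilde H^{1/2}).
\]
Therefore $\langle q,\hat p-p\rangle\le0$. For small $\eps>0$ the polynomial $\hat p=p+\eps q+\eps^2B_{12}^2(y_2^2-y_1^2)$ corresponds to an element of $\calP$. Dividing by $\eps$ and letting $\eps\to0$ we find $\|q\|^2\le0$, a contradiction.

\medskip
{\bf Step 3:} By \eqref{eq:HW} and Step 2 we have $\tilde H'/\tilde H\le-2\beta+o(1)$. As $\beta<\frac12$ was arbitrary, $\|V\|\le Ce^{-\beta\sigma}$ for every $\beta<\frac12$.

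Since $v\le0$ in $\{\nu=1\}$, equation \eqref{eq:v} gives $(\partial_t-\Delta)|v|\le C\rho$ for both signs of $t$. We represent $|v|$ by the heat kernel from time $-2r^2$. For $(x,t)\in Q_r$, the quotient of this kernel and $r^{-2}G$ is bounded in $L^2_G$, because $r^2<t+2r^2<3r^2$. The Cauchy-Schwarz inequality yields
\[
\sup_{Q_r}|v|\le Cr^2\|V(-\log(2r^2))\|+Cr^3\le Cr^{2+2\beta}.\qedhere
\]
\end{proof}

\section{Smoothness in the absence of singular zeros}\label{sec:smooth}

\subsection{Improvement of flatness}

For $|e|=1$ and $b\in\R$ let $P_{e,b}(x)=\frac12(x\cdot e-b)_+^2$.

\begin{lemma}\label{lem:flat}
There are universal constants $\vartheta,\eta_0,\delta_0\in(0,1)$ and $C$ with the following property. Let $U$ solve \eqref{eq:model} in $Q_1$, let $0\in\partial\{U>0\}$, and suppose that
\[
|U-P_{e,b}|\le\eta\le\eta_0,\qquad |F-1|\le\delta_0\eta\qquad\text{in }Q_1 .
\]
\begin{enumerate}
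\item We have $|b|\le C\sqrt\eta$. In $Q_{3/4}$ it holds that $U>0$ where $x\cdot e>C\sqrt\eta$, and $U=0$ where $x\cdot e<-C\sqrt\eta$.
\item There are $e',b'$ such that $|U-P_{e',b'}|\le\vartheta^{5/2}\eta$ in $Q_\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $x\cdot e-b$ in place of $x\cdot e$, the statements on the sign of $U$ follow from $U\ge P_{e,b}-\eta$ and from \eqref{eq:nd}. The bound on $b$ follows because $0\in\partial\{U>0\}$. This proves (1).

Suppose that (2) fails, for a $\vartheta$ to be fixed below, along a sequence $U_n$ with $\eta_n\to0$ and $\|F_n-1\|_\infty/\eta_n\to0$. After a rotation and a translation by $b_n\to0$, the approximating function is $P=\frac12(x_1)_+^2$. Set $v_n=(U_n-P)/\eta_n$, so that $|v_n|\le1$.

Where $v_n>0$ we have $U_n>0$, and where $v_n<0$ we have $P>0$. Hence $(\partial_t-\Delta)|v_n|\le o(1)$. By (1), $v_n=0$ for $x_1<-C\sqrt{\eta_n}$. A barrier in a half cylinder gives $|v_n|\le C(x_1+C\sqrt{\eta_n})_+$ in $Q_{1/2}$. For $x_1>C\sqrt{\eta_n}$ we have $(\partial_t-\Delta)v_n=o(1)$.

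A subsequence therefore converges uniformly in $Q_{1/3}$ to a function $v$ that vanishes for $x_1\le0$ and is caloric for $x_1>0$. By odd reflection there are $\alpha_1,\alpha_2$ with
\[
|v-(x_1)_+(\alpha_1+\alpha_2x_2)|\le C\vartheta^3\quad\text{in }Q_{2\vartheta},
\]
where $C$ is universal. Let $e_n'$ be the unit vector in direction $(1,\eta_n\alpha_2)$ and let $b_n'=-\eta_n\alpha_1$. Then $(P_{e_n',b_n'}-P)/\eta_n\to(x_1)_+(\alpha_1+\alpha_2x_2)$ uniformly. If $\vartheta$ is chosen such that $2C\vartheta^3\le\vartheta^{5/2}$, we reach a contradiction.
\end{proof}

We say that a nondegenerate zero $z\in\partial\Omega$ is \emph{$\eta$-flat at scale $r$} if $|u_{z,r}-P_{e,b}|\le\eta$ in $Q_1$ for some $e,b$.

\begin{corollary}\label{cor:flat}
Let $z$ be $\eta$-flat at scale $R$, where $\eta\le\eta_0$ and $\omega_z(R)\le\delta_0\eta$. Then $z$ is $\eta$-flat at all scales $r_j=\vartheta^jR$. If in addition $\omega_z(r)\le Kr^{1/2}$ for $r\le R$, there is a unit vector $e_z$ such that, in centered coordinates,
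\begin{equation}\label{eq:regexp}
\big|u/\kappa_z-\tfrac12(x\cdot e_z)_+^2\big|\le C(K,R)\,\rho^{5/2}\quad\text{in }Q_R .
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows by iterating Lemma \ref{lem:flat}. Under the additional assumption the same iteration shows that $z$ is $\min\{\eta,Cr_j^{1/2}\}$-flat at scale $r_j$. In unscaled variables the corresponding parameters satisfy $|e_{j+1}-e_j|\le Cr_j^{1/2}$, $|b_{j+1}-b_j|\le Cr_j^{3/2}$ and $b_j\to0$. Summing the geometric series gives \eqref{eq:regexp}.
\end{proof}

\subsection{Smoothness of the multiplier and of the free boundary}

\begin{proposition}\label{prop:smooth}
Let $t_0$ be a tame time at which every zero of $u$ is nondegenerate and either interior or regular. Then $t_0$ is classical. If in addition $u$ is a steady state, then all sufficiently large times are classical for each solution $\tilde u$ with the same mass.
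\end{proposition}

\begin{proof}
Let $\eta\le\eta_0$ be a small constant that will be fixed in Step 2.

\medskip
{\bf Step 1:} Flatness holds uniformly near $t_0$. At a regular zero $z_0$ choose $R$ such that $\omega_{z_0}(2R)\le\delta_0\eta/4$ and $u_{z_0,R}$ is $\eta/2$-close to a half-space solution in $Q_2$. Since $\mu$ is continuous at $t_0$, every $z\in\partial\Omega$ close to $z_0$ satisfies the first hypothesis of Corollary \ref{cor:flat} at this scale.

By compactness of $Z(t_0)$ there is an open interval $I\ni t_0$ with the following properties. On the zeros in $\Gamma\times I$ the function $f$ has a negative upper bound. Every point of $\partial\Omega$ in $\Gamma\times I$ satisfies the first hypothesis of Corollary \ref{cor:flat} at one of finitely many scales $R$.

In the situation of the second claim, $\tilde u(\cdot,t)\to u$ uniformly and $\partial_t\tilde u$ is bounded for $t\ge1$. By Proposition \ref{prop:BV} the function $\tilde\mu$ has a limit at infinity. Passing to the limit in \eqref{eq:ob2} on $\{u>0\}$ identifies this limit with $\mu$. Near the interior zeros of $u$, the solution $\tilde u$ vanishes for large times by \eqref{eq:nd}. The same covering therefore gives the above properties for $\tilde u$ on an interval $I=(T,\infty)$. The remaining steps use only these properties, and their estimates are local in $I$.

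\medskip
{\bf Step 2:} We show that $\mu\in C^{1/4}$. Let $I'\subset I$ be a closed interval of length $r^2$, and let $X\subset\Gamma$ be the projection of $\partial\Omega\cap(\Gamma\times I')$. For $t,t'\in I'$ the symmetric difference $\Omega(t)\triangle\Omega(t')$ is contained in $X$.

Let $x\in X$ and let $r'\ge r$ be smaller than a fixed constant. By Corollary \ref{cor:flat} and Lemma \ref{lem:flat}(1), the set $X\cap B_{r'}(x)$ lies in a strip of width $C\sqrt\eta\,r'$. It is thus covered by $C\eta^{-1/2}$ discs of radius $\sqrt\eta\,r'$ with centers in $X$. We fix $\eta$ such that $C\eta^{-1/2}\le\eta^{-3/4}$.

By iteration, $X$ is covered by $Cr^{-3/2}$ discs of radius $r$, and so $|X|\le Cr^{1/2}$. The area of $\Omega(t)$ is bounded from below, since $u$ is bounded and has fixed mass. Now \eqref{eq:ob3} yields $|\mu(t)-\mu(t')|\le C|t-t'|^{1/4}$, and \eqref{eq:ob3} holds for every $t\in I$.

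\medskip
{\bf Step 3:} By Step 2 we have $\omega_z(r)\le Kr^{1/2}$. Hence \eqref{eq:regexp} holds uniformly on $\partial\Omega$. Comparing the expansions at two points $z,z'$ of one chart with $\rho(z'-z)=r$, we find
\[
|e_z-e_{z'}|\le Cr^{1/2},\qquad |(x_{z'}-x_z)\cdot e_z|\le Cr^{3/2}.
\]
Together with Lemma \ref{lem:flat}(1), this shows that locally, after a rotation, $\Omega=\{x_1>\varphi(x_2,t)\}$ with $\varphi\in C^{3/2,3/4}$.

Consider a point of $\Omega$ at parabolic distance $r$ from $\partial\Omega$, and a nearest boundary point $z$. On a cylinder of size $cr$ around the given point we apply the interior Schauder estimate to $u-\frac{\kappa_z}2(x\cdot e_z)^2$, written in coordinates centered at $z$. By \eqref{eq:regexp} this function is $O(r^{5/2})$ there, and $f\in C^{1/2,1/4}$. It follows that $u\in C^{5/2,5/4}$ in $\Omega$ up to the boundary. On the boundary $u=|\nabla u|=0$ and $\partial_{11}u>0$.

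\medskip
{\bf Step 4:} We bootstrap by means of the partial Legendre transform \cite{KN77}. Put $y=(\partial_1u,x_2)$ and $v(y,t)=x_1y_1-u(x,t)$. Then $v\in C^{5/2,5/4}$ in a half neighborhood $\{y_1\ge0\}$, and
\[
v=0\quad\text{on }\{y_1=0\},\qquad \varphi(y_2,t)=v_1(0,y_2,t),
\]
where subscripts denote derivatives. Equation \eqref{eq:ob2} becomes
\begin{equation}\label{eq:legendre}
a\,v_t=v_{22}-\frac{1+v_{12}^2}{v_{11}}-a\,(\mu(t)g-1),
\end{equation}
with $a$ and $g$ evaluated at $(v_1,y_2)$. The linearization of the right-hand side with respect to $D^2v$ has positive trace and determinant $v_{11}^{-2}$. So \eqref{eq:legendre} is uniformly parabolic along $v$, and it depends smoothly on $y$, $Dv$, $D^2v$ and $\mu$.

Suppose that all the local transforms belong to $C^{2+\ell,1+\ell/2}$ for some $\ell\in\frac12+\N_0$. Then the functions $\varphi$ are of class $C^{(1+\ell)/2}$ in time. By \eqref{eq:ob3} and a partition of unity the same is true for $\mu$. The Schauder theory for the Dirichlet problem \eqref{eq:legendre} then gives $v\in C^{3+\ell,(3+\ell)/2}$. As usual, one applies the linear boundary estimate to differences in $y_2$ and $t$, and recovers the normal derivatives from the equation. By induction $v$, $\varphi$ and $\mu$ are $C^\infty$, and hence so is $u$ in $\Omega$ up to the boundary.
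\end{proof}

\section{Singular zeros with a time dependent blow-up}\label{sec:extinction}

The next result holds for each single solution.

\begin{proposition}\label{prop:mpos}
The tame times at which there is a singular zero with $m>0$ form a set of Hausdorff dimension at most $1/2$.
\end{proposition}

\begin{proof}
We work in one chart of the atlas and treat the cases $A\neq0$ and $A=0$ separately.

\medskip
{\bf Step 1:} Let $z$ be such a zero with $A\ne0$. One of the two coordinate vectors, say $e$, has the property that $p+(x\cdot e)^2\ge c\rho^2$ for $t\le0$. By the expansion in Proposition \ref{prop:class} there is $j\in\N$ such that all zeros $z'\in Q^-_{1/j}(z)$ satisfy
\[
\rho(z'-z)\le j\,|(x_{z'}-x_z)\cdot e| .
\]
We sort the points $z$ according to $e$ and $j$, and subdivide each class into countably many pieces of small diameter. Any two points of one piece satisfy $|t_z-t_{z'}|\le j^2|(x_z-x_{z'})\cdot e|^2$. The times of a piece therefore have finite $\calH^{1/2}$ measure.

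\medskip
{\bf Step 2:} We set up the case $A=0$. Fix $\gamma\in(\frac12,1)$ and $k\in(2/\gamma,4)$. By a countable decomposition it suffices to consider points in a compact subset $\mathcal K$ of an open cylinder in which $f\le-\theta<0$. For $z\in\mathcal K$ and $t\le t_z$ define
\[
v_z(x,t)=u(x,t)+\int_t^{t_z}f(x,t')\,dt',\qquad \Theta(z,r)=\sup_{Q_r^-(z)}|v_z|+r^k .
\]
Then
\begin{equation}\label{eq:vz}
Lv_z=|f|\Chi_{\{u=0\}}+O(t_z-t),\qquad v_z\le-\theta(t_z-t)\quad\text{in }\{u=0\}.
\end{equation}
In particular $L|v_z|\le C(t_z-t)$, and the local maximum estimate gives
\begin{equation}\label{eq:locmax}
\Theta(z,r)\le C\fint_{Q^-_{2r}(z)}|v_z|+Cr^k .
\end{equation}
For $0<R\le\eps$ consider the compact set of zeros
\[
X_{\eps,R}=\{z\in\mathcal K:\ \Theta(z,r)\le\eps r^2\text{ for all }r\le R\}.
\]
At a singular zero with $A=0$ we have $\Theta(z,r)=o(r^2)$. For any given $\eps$, such a zero thus belongs to $X_{\eps,1/j}$ for large $j$. It suffices to find $\eps>0$ such that the times of each set $X_{\eps,R}$ have zero $\calH^\gamma$ measure.

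We will use the following compactness property. Let $z_n=(x_n,t_n)\in X_{\eps_n,R_n}$ with $\eps_n\to0$, and let $r_n\le R_n$. Suppose that
\begin{equation}\label{eq:qn}
q_n(x,t)=\frac{v_{z_n}(x_n+r_nx,\,t_n+r_n^2t)}{\Theta(z_n,r_n)}
\end{equation}
is bounded in $Q_K^-$, where $Kr_n\le R_n$. By \eqref{eq:vz}, the rescaled zeros of $u$ in $Q_K^-$ lie in $\{-t\le\eps_nK^2/\theta\}$. The rescaled error term in \eqref{eq:vz} is $O(r_n^{4-k})$. Hence a subsequence of $q_n$ converges in $L^1(Q_K^-)$ to a bounded solution $q$ of $a_0\partial_tq=\Delta q$, with a constant $a_0>0$. The limit is smooth up to $t=0$ and analytic in $x$.

\medskip
{\bf Step 3:} We claim that there is $C$ such that, for all small $\eps$,
\begin{equation}\label{eq:32}
\Theta(z,\varrho r)\le C\varrho^{3/2}\,\Theta(z,r)\qquad\text{for }z\in X_{\eps,R},\ r\le R,\ 0<\varrho\le1 .
\end{equation}
Otherwise there are $\eps_n\to0$, $z_n$ and $r_n'$ for which the supremum of $\varrho^{-3/2}\Theta(z_n,\varrho r_n')/\Theta(z_n,r_n')$ over $\varrho\in(0,1]$ tends to infinity. Since $\Theta(z_n,r)\le\eps_nr^2$, this supremum is attained at some $\varrho_n$, and necessarily $\varrho_n\to0$.

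Take $r_n=\varrho_nr_n'$ in \eqref{eq:qn}. Then $|q_n|\le K^{3/2}$ in $Q_K^-$ for all $0<K\le1/\varrho_n$. The limit $q$ satisfies this bound for all $K>0$. Large $K$ show that $q$ is affine in $x$ and independent of $t$, and small $K$ then show that $q=0$. Moreover $r_n^k/\Theta(z_n,r_n)\le\varrho_n^{k-3/2}\to0$. Dividing \eqref{eq:locmax} by $\Theta(z_n,r_n)$ we arrive at the contradiction $1\le0$.

\medskip
{\bf Step 4:} A \emph{cell} is a triple $(Y,z,r)$, where $Y\subset X_{\eps,R}$ is compact, $z\in Y$, $r\le R$ and $Y\subset Q^-_{r/2}(z)$. By \eqref{eq:vz}, the times of $Y$ lie in an interval of length $\Theta(z,r)/\theta$. We claim that for small $\eps$ every cell is covered by finitely many cells $(Y_i,z_i,r_i)$ with $r_i\le r/2$ and
\begin{equation}\label{eq:cover}
\sum_i\Theta(z_i,r_i)^\gamma\le\tfrac12\Theta(z,r)^\gamma .
\end{equation}

Suppose that this fails for cells $(Y_n,z_n,r_n)$ with $\eps_n\to0$. Write $\Theta_n=\Theta(z_n,r_n)$, and let $q$ be a limit of \eqref{eq:qn} in $Q_1^-$. Let $\varrho<\frac18$, to be chosen depending on $q$. We cover the rescaled disc $B_{1/2}$ by a grid of closed squares of side $\varrho/4$. Let $Y_{n,i}$ be the part of $Y_n$ above the $i$-th square. Along a subsequence the set of indices $i$ with $Y_{n,i}\neq\emptyset$ does not depend on $n$.

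For these indices let $z_{n,i}\in Y_{n,i}$ have the latest time $t_{n,i}$. The times of $Y_n$ differ by at most $\Theta_n/\theta=o(r_n^2)$. Hence $(Y_{n,i},z_{n,i},\varrho r_n)$ is a cell for large $n$, and we may assume that the rescaled points $z_{n,i}$ converge to $(\xi_i,0)$.

The difference
\[
v_{z_{n,i}}-v_{z_n}=-\int_{t_{n,i}}^{t_n}f(x,t')\,dt'
\]
is $O(\Theta_n)$, and its oscillation in $B_{r_n}(x_n)$ is $O(r_n\Theta_n)$. Along a further subsequence, the rescalings of $v_{z_{n,i}}/\Theta_n$ therefore converge to $q+c_i$ with a constant $c_i$. Also $\Theta(z_{n,i},r_n/4)\le C\Theta_n$. By \eqref{eq:32} we obtain $|q+c_i|\le Cr^{3/2}$ in $Q_r^-(\xi_i,0)$ for all small $r$. This forces $c_i=-q(\xi_i,0)$ and $\nabla q(\xi_i,0)=0$. From \eqref{eq:locmax} we deduce
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac{\Theta(z_{n,i},\varrho r_n)}{\Theta_n}\le C\sup_{Q^-_{2\varrho}(\xi_i,0)}|q-q(\xi_i,0)|+C\varrho^k .
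\end{equation}

If $q(\cdot,0)$ is not constant, its critical points in $\overline{B_{1/2}}$ lie in the zero set of the nontrivial analytic function $|\nabla q(\cdot,0)|^2$. They meet at most $C_q/\varrho$ squares, and the right-hand side of \eqref{eq:limsup} is at most $C\varrho^2$.

If $q(\cdot,0)$ is constant, then $\partial_tq(\cdot,0)=0$. There are at most $C/\varrho^2$ squares, and the right-hand side of \eqref{eq:limsup} is at most $C\varrho^k$.

For large $n$ the sum in \eqref{eq:cover} is thus bounded by $C_q\varrho^{2\gamma-1}\Theta_n^\gamma$ or by $C\varrho^{k\gamma-2}\Theta_n^\gamma$, respectively. Both exponents are positive. Choosing $\varrho$ small we obtain \eqref{eq:cover}, a contradiction.

\medskip
The set $X_{\eps,R}$ is a finite union of cells. Applying \eqref{eq:cover} $n$ times, we cover its times by intervals $I_i$ with $\sum_i|I_i|^\gamma\le C2^{-n}$. They therefore have zero $\calH^\gamma$ measure. Since $\gamma>\frac12$ was arbitrary, the proof is complete.
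\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Let $\calN(u)$ consist of the times that are not tame and of the times in Proposition \ref{prop:mpos}. Its dimension is at most $1/2$. At a classical time conditions (1) and (2) clearly hold.

Conversely, let $t\notin\calN(u)$ satisfy (1) and (2). By Lemma \ref{lem:hopf} all zeros at time $t$ are nondegenerate. A singular zero would have $m=0$, hence $A\ne0$, and $Z(t)$ would have density zero there. So there is none, and Proposition \ref{prop:smooth} applies.
\end{proof}

\section{Generic regularity}\label{sec:generic}

In this section we assume \eqref{eq:G} and consider solutions $u^s$ with initial data as in \eqref{eq:family}. They are ordered by \eqref{eq:contr}. For $h>0$ the difference $w=u^{s+h}-u^s$ has mass $h$. By Lemma \ref{lem:ordered} it satisfies
\begin{equation}\label{eq:w}
Lw\ge0\quad\text{in }\Omega^s,\qquad w\ge c(K)\,h\quad\text{on each compact }K\subset\Omega^s,
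\end{equation}
where $c(K)>0$ does not depend on $h$. In addition $Lu^{s+h}\ge f^{s+h}\ge f^s$.

\subsection{The effect of adding mass}

The first lemma shows that a small increase of the mass removes all zeros near a given one.

\begin{lemma}\label{lem:clean}
Let $0<\eps<1$, $\delta=\eps/12$ and $2\le k<3$. In coordinates centered at a zero of $u^s$, suppose that $D_{\delta,R}\subset\Omega^s$ and that a smooth function $p\ge0$ satisfies
\[
|u^s-p|\le C_0\rho^k,\qquad Lp\le f^s+C_0\rho^{k-2}\qquad\text{in }Q_R .
\]
Then $u^{s+h}>0$ in $Q_r$ whenever $r\le R/5$ and $h\ge Cr^{k-1-\eps}$. The constant $C$ depends only on $C_0$, $R$, $\eps$ and the constant in \eqref{eq:w} for the set $D_{\delta,R}\cap\{\rho=R\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:w} and Lemma \ref{lem:barrier} we have $w\ge chr^{1+\eps}$ in the cylinder $Q'=Q_{r/2}((3r,0),-3r^2)$. For $C_1$ large the function
\[
\Psi=u^{s+h}-p+C_1r^k+C_1r^{k-2}(t+25r^2)
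\]
satisfies $L\Psi\ge0$ and $\Psi\ge w\ge0$ in $Q_{5r}$. The cylinder $Q'$ precedes $Q_r$ in time. The weak Harnack inequality therefore gives $\Psi\ge chr^{1+\eps}$ in $Q_r$. As $p\ge0$, we conclude that $u^{s+h}\ge chr^{1+\eps}-Cr^k$ in $Q_r$.
\end{proof}

The choice $p=0$, $k=2$ is always admissible, by \eqref{eq:quad} and $f^s\ge-1$. We use it to prove that the multiplier is strictly monotone in the mass, with an almost linear rate.

\begin{lemma}\label{lem:trans}
Let $t_0\notin\calN(u^s)$ and $\lambda^s(t_0)\ne\bar g$. For each $\eps\in(0,1)$ there is $c>0$ such that
\[
\mu^{s+h}(t_0)-\mu^s(t_0)\ge c\,h^{1/(1-\eps)}\qquad\text{for all small }h>0 .
\]
\end{lemma}

\begin{proof}
We omit the index $s$.

\medskip
{\bf Step 1:} There is a regular zero at time $t_0$. For almost every $t$, equations \eqref{eq:ob3} and \eqref{eq:chi} give
\[
0\le|\Gamma|(\lambda(t)-\bar g)=\int_{Z(t)}(\lambda(t)-g)\,dS\le|Z(t)| .
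\]
Since $\lambda$ is continuous at $t_0$ and $\{u=0\}$ is closed, it follows that $|Z(t_0)|>0$.

Suppose that there is no regular zero at time $t_0$. By Lemma \ref{lem:hopf} and the definition of $\calN(u)$, each point of $Z(t_0)$ is then a critical point of $g$, an interior point of $Z(t_0)$, or a point of density zero. Hence the interior $O$ of $Z(t_0)$ is nonempty. Its boundary separates $O$ from $\Omega(t_0)$, so it is infinite.

Choose a point of $O$ close to a point of $\partial O$ that is not critical for $g$. The largest disc in $O$ around it touches $\partial O$ at a point that is not critical, not interior and not of density zero. This is a contradiction.

\medskip
{\bf Step 2:} Let $z_0$ be a regular zero at time $t_0$. As in Step 1 of the proof of Proposition \ref{prop:smooth}, all points $z\in\partial\Omega$ near $z_0$ satisfy the first hypothesis of Corollary \ref{cor:flat}. If $t_z=t_0$, then also $\omega_z(r)\le Cr$, because $t_0$ is tame. Thus \eqref{eq:regexp} holds uniformly at these points.

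In coordinates centered at $z$ with $e_z=(1,0)$ it follows that $u\ge c\rho^2$ in $D_{\delta,R}$, with $c$ and $R$ independent of $z$. In particular, the sets $D_{\delta,R}\cap\{\rho=R\}$ lie in a fixed compact subset of $\Omega$. We apply Lemma \ref{lem:clean} with $p=0$ and $k=2$. For $r=ch^{1/(1-\eps)}$ we obtain $u^{s+h}>0$ in $Q_r$. On the other hand, \eqref{eq:regexp} and \eqref{eq:nd} show that $u=0$ in $Q_{r/4}((-r/2,0),0)$ if $r$ is small.

By Lemma \ref{lem:flat}(1), in a small fixed square around $x_{z_0}$ each segment parallel to $e_{z_0}$ joins $Z(t_0)$ to $\Omega(t_0)$. So we can select $c/r$ points $z$ as above for which the cylinders $Q_r$ are disjoint. For $|t-t_0|<r^2/16$ the set $\Omega^{s+h}(t)\setminus\Omega(t)$ then contains a set of area $cr$ on which $f\le-\kappa_{z_0}/2$. By \eqref{eq:balance}, $\mu^{s+h}-\mu\ge cr$ almost everywhere in this time interval. Right-continuity gives the claim.
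\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

We need an elementary slicing lemma.

\begin{lemma}\label{lem:slice}
Let $P\subset(0,T)\times J$ and $\eps>0$. Suppose that for all small $r$ and all intervals $I$ of length $r^2$, the set $\{s:(t,s)\in P\text{ for some }t\in I\}$ has outer measure at most $Cr^{1-\eps}$. Then $\calH^{1/2+\eps}(\{t:(t,s)\in P\})=0$ for almost every $s$.
\end{lemma}

\begin{proof}
Cover $(0,T)$ by $C4^n$ intervals of length $4^{-n}$, and take measurable hulls of the corresponding sets of parameters. Let $N_n(s)$ be the number of hulls that contain $s$. Then $\int N_n\,ds\le C2^{n(1+\eps)}$. Hence $\sum_n4^{-n(1/2+\eps)}N_n(s)<\infty$ for almost every $s$.
\end{proof}

\begin{proposition}\label{prop:generic}
For almost every $s\in J$, the times at which $u^s$ violates the hypothesis of Proposition \ref{prop:smooth} form a set of dimension at most $1/2$.
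\end{proposition}

\begin{proof}
Let $t\notin\calN(u^s)$ be such a time. By Lemma \ref{lem:hopf} and Proposition \ref{prop:class}, either $\lambda^s(t)$ is a critical value of $g$, or there is a singular zero with $m=0$ at time $t$. Fix $\eps\in(0,1)$. We cover these pairs $(t,s)$ by countably many sets to which Lemma \ref{lem:slice} applies. Letting $\eps\to0$ along a sequence then proves the proposition.

\medskip
{\bf Step 1:} Suppose that $\lambda^s(t)=c_*$ is a critical value. Then $c_*\ne\bar g$ by \eqref{eq:G}. By tameness and Lemma \ref{lem:trans} there is $j\in\N$ such that
\begin{align*}
|\mu^s(t')-\mu^s(t)|&\le j\,|t'-t|^{1/2}&&\text{for }|t'-t|\le1/j,\\
\mu^{s'}(t)-\mu^s(t)&\ge j^{-1}(s'-s)^{1/(1-\eps)}&&\text{for }0<s'-s\le1/j .
\end{align*}
We sort the pairs according to $c_*$ and $j$, and subdivide into pieces of diameter at most $1/j$. Let $(t,s)$ and $(t',s')$ belong to one piece, with $s<s'$ and $|t-t'|\le r^2$. Since $\mu^s(t)=\mu^{s'}(t')$, we obtain
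\[
j^{-1}(s'-s)^{1/(1-\eps)}\le\mu^{s'}(t)-\mu^s(t)=\mu^{s'}(t)-\mu^{s'}(t')\le jr .
\]
Thus $s'-s\le Cr^{1-\eps}$, as required.

\medskip
{\bf Step 2:} Let $z=(x,t)$ be a singular zero of $u^s$ with $m=0$. Choose the first centered coordinate along an eigenvector of $A$ with positive eigenvalue. Then for each $\delta>0$ we have $D_{\delta,R}\subset\Omega^s$ if $R$ is small.

If $A$ has rank two, we apply Lemma \ref{lem:clean} with $p=0$ and $k=2$, and we set $\alpha=1-\eps$ and $e=0$.

If $A$ has rank one, we apply Lemma \ref{lem:clean} with $p=\frac\kappa2x_1^2$, with $k=3-\eps/2$, and with $\eps/2$ in place of $\eps$. This is admissible by Proposition \ref{prop:cubic} and because $Lp-f^s=O(\rho)$ at a tame time. In this case we set $\alpha=2-\eps$, and we let $e$ be a coordinate vector of the fixed chart that is not orthogonal to the kernel of $A$.

In both cases there is $j\in\N$ such that, in the fixed chart, all $z'=(x',t')$ with $\rho(z'-z)\le1/j$ satisfy
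\begin{align}
u^s(z')=0\quad&\Longrightarrow\quad|x'-x|\le j\big(|(x'-x)\cdot e|+|t'-t|^{1/2}\big),\label{eq:P1}\\
u^{s'}(z')=0,\ s'>s\quad&\Longrightarrow\quad s'-s\le j\,\rho(z'-z)^\alpha .\label{eq:P2}
\end{align}
Here \eqref{eq:P1} follows from the expansion in Proposition \ref{prop:class}, and \eqref{eq:P2} from Lemma \ref{lem:clean}.

We sort the pairs $(z,s)$ according to the chart, $e$ and $j$. We then subdivide into pieces in which $\rho(z'-z)\le1/j$ for any two members. Consider the members of one piece with times in an interval of length $r^2$. If $e\ne0$, we split them into at most $C/r$ groups in which $x\cdot e$ varies by at most $r$. If $e=0$, they form a single group.

Let $(z,s)$ and $(z',s')$ belong to one group, with $s<s'$. Then $u^s(z')\le u^{s'}(z')=0$. So \eqref{eq:P1} gives $\rho(z'-z)\le Cr$, and \eqref{eq:P2} gives $s'-s\le Cr^\alpha$. The parameters that occur thus have outer measure at most $Cr^{-1}r^{2-\eps}$ if $e\neq0$, and at most $Cr^{1-\eps}$ if $e=0$. This is the hypothesis of Lemma \ref{lem:slice}.
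\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The bound on the dimension follows from Propositions \ref{prop:generic} and \ref{prop:smooth}.

The steady states $u^s_\infty=\lim_{t\to\infty}u^s(\cdot,t)$ also satisfy \eqref{eq:family}. We apply Proposition \ref{prop:generic} to this family of time independent solutions. For almost every $s$ it provides a time at which $u^s_\infty$ satisfies the hypothesis of Proposition \ref{prop:smooth}. This time, and hence every time, is classical for $u^s_\infty$. By the second part of Proposition \ref{prop:smooth}, all large times are classical for $u^s$.
\end{proof}

\section{Comparison with the classical parabolic obstacle problem}\label{sec:classical}

The arguments simplify if the right-hand side is given and negative. They yield the following result for solutions that need not be monotone in time. For $f\equiv-1$ it applies to the oxygen consumption problem.

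\begin{theorem}\label{thm:classical}
Let $\Gamma$ be as in Assumption \ref{ass:main}, let $f\in C^\infty(\Gamma\times[0,T])$ be negative and let $0\le u_0\in L^2(\Gamma)$. Denote by $u^s$ the solution of \eqref{eq:classical} on $\Gamma$ with initial data $su_0$. Then for almost every $s>0$ there is a closed subset of $(0,T)$, of Hausdorff dimension at most $1/2$, outside of which property (2) of Definition \ref{def:classical} holds for $u^s$.
\end{theorem}

\begin{proof}
Kato's inequality gives $L|u(\cdot,\cdot+h)-u|\le Ch$. As in Proposition \ref{prop:BV}, it follows that $\partial_tu$ is locally bounded for $t>0$. Every zero is nondegenerate, and \eqref{eq:omega} holds with $\omega_z(r)=Cr$, so every time plays the role of a tame time. Propositions \ref{prop:class}, \ref{prop:cubic} and \ref{prop:mpos} hold with the same proofs. So does the first part of Proposition \ref{prop:smooth}, where Step 2 and the regularity of $\mu$ are not needed.

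Since $f<0$, the function $\frac{s+h}su^s$ is a subsolution, and therefore $u^{s+h}-u^s\ge\frac hsu^s$. Also $L(u^{s+h}-u^s)=0$ in $\{u^s>0\}$. This gives \eqref{eq:w}, and with it Lemma \ref{lem:clean}. Step 2 of the proof of Proposition \ref{prop:generic} completes the argument.
\end{proof}

\end{document}
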